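\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lk}{\operatorname{link}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rH}{\widetilde{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Simplicial complexes with large facet intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Varbaro and Zaare-Nahandi on ${\rm CM}_t$ simplicial complexes of small codimension. The proof uses the codimension only to ensure that any two facets have many vertices in common, and so it yields a stronger statement.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne's conjecture \cite{Ha74} predicts that a smooth projective variety of small codimension is a complete intersection. For simplicial complexes, a substitute for smoothness is the ${\rm CM}_t$ property of \cite{HYZ12} (see also \cite{MNS11}), which is the Cohen-Macaulay property for $t=0$ and the Buchsbaum property for $t=1$. Varbaro and Zaare-Nahandi showed that small codimension is a strong constraint in this setting too.

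\begin{thm}[{\cite[Theorem 3.3]{VZ18}}]\label{t:VZ}
If a simplicial complex $\Delta$ on $n$ vertices has dimension $d-1$ and is ${\rm CM}_t$, then its Alexander dual $\Delta^\vee$ has the property $N_{n-d,\,2d-n-t+2}$.
\end{thm}

Their proof takes place in the Betti diagram of $I_{\Delta^\vee}$. It combines an extension of the Eagon-Reiner theorem \cite{HFYZ18} with the subadditivity theorem of Herzog and Srinivasan \cite{HS13}. The latter is proved by restricting and dualizing a multigraded minimal free resolution. It also follows from a Mayer-Vietoris spectral sequence \cite{TV15}, or from a nested induction over unions of induced subcomplexes \cite{Ya15}. A theorem of Yanagawa \cite{Y00} then turns Theorem \ref{t:VZ} into Serre's condition $S_{2d-n-t+2}$ for $\Delta$.

In this note we work in $\Delta$ itself. The starting point is that \emph{any two facets of $\Delta$ share at least $2d-n$ vertices}. A complex whose facets meet pairwise is connected, and the theorem is the analogue of this fact for higher homology. The only tool needed to prove it is the exact sequence for the deletion of one vertex. This gives Serre's condition directly, and Hochster's formula restates it as Theorem \ref{t:VZ}. None of the results in the previous paragraph is assumed. Moreover, $2d-n$ may be replaced by any lower bound for the size of the intersection of two facets (Theorem \ref{t:main}).

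Section 2 fixes the notation and recalls three textbook facts. Section 3 contains the proof, a comparison with earlier arguments, and an example in which the new bound is optimal and the old one is not.

\section{Preliminaries and conventions}

Let $K$ be a field. All homology is reduced and has coefficients in $K$. For a finite simplicial complex $\Gamma$, a set $\sigma$ and an element $v$, put
\[
\lk_\Gamma\sigma=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Gamma\},
\qquad
\Gamma\setminus v=\{\tau\in\Gamma: v\notin\tau\}.
\]
The link of a nonface has no faces, so all its homology is zero. The only complex with nonzero homology in a negative degree is $\{\emptyset\}$, for which $\rH_{-1}=K$.

The augmented chain complex of $\Gamma$ modulo that of $\Gamma\setminus v$ has the faces containing $v$ as a basis. It is therefore the augmented chain complex of $\lk_\Gamma v$, shifted by one. So for every $j$ there is an exact sequence
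\begin{equation}\label{e:seq}
\rH_j(\lk_\Gamma v)\longrightarrow \rH_j(\Gamma\setminus v)\longrightarrow
\rH_j(\Gamma)\longrightarrow \rH_{j-1}(\lk_\Gamma v).
\end{equation}

Let $\Delta$ be a simplicial complex on $[n]=\{1,\dots,n\}$, and let $t\ge0$. One calls $\Delta$ a ${\rm CM}_t$ complex if it is pure and the faces with at least $t$ vertices have Cohen-Macaulay links. By Reisner's criterion \cite{Re76}, such a complex satisfies
\begin{equation}\label{e:CM}
\rH_i(\lk_\Delta G)=0\qquad\text{for } G\in\Delta,\quad |G|\ge t,\quad i<\dim\lk_\Delta G.
\end{equation}
Serre's condition $S_r$ asks that $\rH_i(\lk_\Delta G)=0$ for every face $G$ and every $i\le r-2$ with $i<\dim\lk_\Delta G$.

The Stanley-Reisner ideal $I_{\Delta^\vee}\subseteq K[x_1,\dots,x_n]$ of the Alexander dual is generated by the monomials $\prod_{v\notin F}x_v$, where $F$ runs over the facets of $\Delta$. The complex $\Delta^\vee$ has the property $N_{c,p}$ if this ideal is generated in degree $c$ and its minimal free resolution is linear for $p$ steps, that is, $\beta_{i,j}(I_{\Delta^\vee})=0$ whenever $i\le p-1$ and $j\ne c+i$. These Betti numbers are given by the dual form of Hochster's formula (\cite{ER98}, \cite[Corollary 1.40]{MS05}):
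\begin{equation}\label{e:Hoch}
\beta_{i,j}(I_{\Delta^\vee})=\sum_{G\in\Delta,\ |G|=n-j}\dim_K\rH_{i-1}(\lk_\Delta G).
\end{equation}

\section{The ${\rm CM}_t$ property and the intersections of facets}

We begin with a criterion for the vanishing of one homology group.

\begin{lem}\label{l:delete}
Let $F$ be a nonempty face of a simplicial complex $\Gamma$, and let $i$ be an integer. If $\rH_{i-1}(\lk_\Gamma\sigma)=0$ for every nonempty face $\sigma$ disjoint from $F$, then $\rH_i(\Gamma)=0$.
\end{lem}

\begin{proof}
We use induction on the number of vertices outside $F$. If there are none, $\Gamma$ is a nonempty simplex and hence acyclic. Otherwise let $v$ be one of them. For a nonempty face $\sigma$ of $\Gamma\setminus v$ disjoint from $F$, the sequence \eqref{e:seq} for the complex $\lk_\Gamma\sigma$ gives
\[
0=\rH_{i-1}(\lk_\Gamma(\sigma\cup\{v\}))\longrightarrow
\rH_{i-1}(\lk_{\Gamma\setminus v}\sigma)\longrightarrow
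\rH_{i-1}(\lk_\Gamma\sigma)=0.
\]
So $\Gamma\setminus v$ inherits the hypothesis, and $\rH_i(\Gamma\setminus v)=0$ by induction. As $\rH_{i-1}(\lk_\Gamma v)=0$ by hypothesis, \eqref{e:seq} gives $\rH_i(\Gamma)=0$.
\end{proof}

\begin{thm}\label{t:main}
Let $\Delta$ be a ${\rm CM}_t$ complex such that $|E\cap F|\ge s$ for all facets $E$ and $F$. Then $\Delta$ satisfies $S_{s-t+2}$, that is,
\[
\rH_i(\lk_\Delta G)=0\qquad\text{for } G\in\Delta,\quad i\le s-t,\quad i<\dim\lk_\Delta G.
\]
\end{thm}

\begin{proof}
We use induction on $i$, for all $G$ at once. The case $i<0$ is trivial, so let $i\ge0$. By \eqref{e:CM} we may assume that $|G|\le t-1$. Then any two facets of $\Gamma=\lk_\Delta G$ share at least $s-t+1\ge i+1$ vertices.

Fix a facet $F$ of $\Gamma$; it is nonempty because $\dim\Gamma>0$. Let $\sigma\in\Gamma$ be disjoint from $F$, and let $E$ be a facet of $\Gamma$ containing $\sigma$. Then $E\cap F$ is a face of $\lk_\Gamma\sigma=\lk_\Delta(G\cup\sigma)$, so this link has dimension at least $i$. By induction $\rH_{i-1}(\lk_\Gamma\sigma)=0$, and Lemma \ref{l:delete} gives $\rH_i(\Gamma)=0$.
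\end{proof}

\begin{proof}[Proof of Theorem \ref{t:VZ}]
Every facet has $d$ vertices. Hence $I_{\Delta^\vee}$ is generated in degree $n-d$, and Theorem \ref{t:main} applies with $s=2d-n$. Suppose that $\beta_{i,j}(I_{\Delta^\vee})\neq0$ and $i\le s-t+1$. By \eqref{e:Hoch}, some face $G$ with $|G|=n-j$ has $\rH_{i-1}(\lk_\Delta G)\ne0$. Theorem \ref{t:main} forces $i-1=\dim\lk_\Delta G=d-1-(n-j)$, which means $j=n-d+i$.
\end{proof}

The bound on the depth in \cite{VZ18} is the case $s=2d-n$ of the next statement.

\begin{cor}
If $\Delta$ is a Buchsbaum complex other than a simplex, and any two of its facets share at least $s$ vertices, then $\depth K[\Delta]\ge s+1$.
\end{cor}

\begin{proof}
By Theorem \ref{t:main} with $t=1$, the complex $\Delta$, and so the ring $K[\Delta]$, satisfies $S_{s+1}$. Since there are two distinct facets, $\dim K[\Delta]\ge s+1$.
\end{proof}

\begin{rem}
Several ingredients come from earlier work. The induction on the homological degree is that of \cite{VZ18}. The statement of Lemma \ref{l:delete} is essentially known: through \eqref{e:Hoch} it is a form of the refinement of \cite[Corollary 4]{HS13} found in \cite[Theorem 6.2]{TV15} and in \cite{Ya15}. The nonface from which those two papers build a covering corresponds to the complement of our $F$. The lemma is also close to the homotopy complementation formula of Bj\"orner and Walker \cite{BW83}, and iterating \eqref{e:seq} is a standard device (see for instance \cite{BCP99}).

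The simplification has two sources. First, the hypothesis of the lemma, when stated for links, survives the deletion of a vertex. This removes the need for resolutions, coverings and spectral sequences. Second, the single face $E\cap F$ replaces the comparison of vanishing ranges in the Betti diagram. This is also what makes Theorem \ref{t:main} independent of the number of vertices.
\end{rem}

\begin{exam}
Let $\Delta$ be K\"uhnel's $9$-vertex triangulation of the complex projective plane. Here $n=9$, $d=5$ and $t=1$, so the bound of \cite{VZ18} gives $S_2$. It is known that, in every partition of the vertex set of $\Delta$ into two nonempty parts, exactly one part is a face (see \cite{BD01}). If two facets shared only one vertex, each would contain the complement of the other, which is thus impossible. So we may take $s=2$, and Theorem \ref{t:main} gives $S_3$. This is optimal, since $\rH_2(\Delta)\ne0$.
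\end{exam}

\end{document}
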